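# Optimal crystalline boundedness for arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\varphi,G)$ be a latticed $F$-isocrystal with a group over an algebraically closed field of characteristic $p$. The group $G$ need not be reductive or smooth. We prove that its isomorphism number is at most the larger of the isomorphism number of $(M,\varphi)$ and $\varepsilon_p$, where $\varepsilon_2=2$ and $\varepsilon_p=1$ for $p\ge3$. For rank $r\ge2$ and Hodge slopes in $[0,h]$, the best constant in Vasiu's crystalline boundedness principle is $\max\{\varepsilon_p,\lfloor 2h\lfloor r^2/4\rfloor/r\rfloor\}$. We also find the largest isomorphism number of $(M,\varphi)$ for each pair of Hodge and Newton polygons, which confirms an expectation of Lau, Nicole and Vasiu. Finally, we extend the formula for the isomorphism number in terms of the level torsion to all groups when $p>2r$, and we show that it fails in general.

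## §1 Introduction

Let $p$ be a prime and let $k$ be an algebraically closed field of characteristic $p$. Let $W$ be its Witt ring, let $B:=W[1/p]$, let $\sigma$ be the Frobenius automorphism, and let $v$ be the valuation with $v(p)=1$. Put $\varepsilon_2:=2$ and $\varepsilon_p:=1$ for $p\ge3$.

A $p$-divisible group $D$ over $k$ is determined by a truncation $D[p^n]$. Vasiu [11] extended this fact to all $F$-crystals, endowed with any group. The level he obtained depends on the group and on its singularities. Here we remove this dependence and find the best level.

**1.1. Definitions.** **(a)** Following [11], a *latticed $F$-isocrystal with a group* is a triple $(M,\varphi,G)$ of the following kind:

- $M$ is a free $W$-module of rank $r\ge1$;
- $\varphi$ is a $\sigma$-linear automorphism of $V:=M[1/p]$;
- $G$ is a flat, closed subgroup scheme of $\mathbf{GL}_M$ such that $G_B$ is connected and $\varphi$ normalizes $\operatorname{Lie}(G_B)$.

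**(b)** Let $K:=G(W)$ and $K_n:=\{g\in K\mid g\equiv1\bmod p^n\}$. The *isomorphism number* $n_G$ is the least $n\ge0$ such that $g\varphi$ is conjugate to $\varphi$ under $K$ for every $g\in K_n$. If $G=\mathbf{GL}_M$, we denote it by $n_M$. Let $n_{\rm fam}$ be the supremum of the isomorphism numbers of the triples $(M,g\varphi,G)$ with $g\in K$. The crystalline boundedness principle [11, Main Theorem A] says that $n_{\rm fam}$ is finite.

**(c)** Let $e_1\le\dots\le e_r$ be the Hodge slopes of $(M,\varphi)$ and let $\bar e$ be their mean. Let $\mu,\nu:[0,r]\to\mathbf R$ be the Hodge and Newton polygons. The pair $(\mu,\nu)$ is *admissible*: both polygons are convex, start at the origin and have vertices in $\mathbf Z^2$, the slopes of $\mu$ are integers, $\mu\le\nu$, and $\mu(r)=\nu(r)$. Put
$$\delta:=\max_{0\le i\le r}\,(\nu(i)-\mu(i)).$$

**(d)** Let $\varepsilon(G):=1$ if $G$ is smooth, and $\varepsilon(G):=\varepsilon_p$ otherwise.

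**1.2. Main Theorem A.** *Let $(M,\varphi,G)$ be a latticed $F$-isocrystal with a group.*

**(a)** *Let $n\ge\varepsilon(G)$. If the pairs $(M,g\varphi)$ with $g\in K_n$ fall into finitely many isomorphism classes once the group is forgotten, then $n_G\le n$. In particular, for every triple $(M,\varphi,H)$ with $G\subseteq H$ we have*
$$n_G\le\max\{\varepsilon(G),n_H\}.$$

**(b)** *We have*
$$n_G\le\max\{\varepsilon(G),\lfloor2\delta\rfloor\}\qquad\text{and}\qquad n_{\rm fam}\le\max\Big\{\varepsilon(G),\Big\lfloor\sum_{i=1}^r|e_i-\bar e|\Big\rfloor\Big\}.$$

**(c)** *For every admissible pair $(\mu,\nu)$ such that $\mu$ is not a straight line, some $(M,\varphi)$ with these polygons has $n_M=\max\{1,\lfloor2\delta\rfloor\}$.*

**1.3. Corollary.** *Let $r\ge2$ and $h\ge0$. The maximum of $n_{\rm fam}$ over all triples $(M,\varphi,G)$ of rank $r$ with $e_r-e_1\le h$ is exactly*
$$\max\Big\{\varepsilon_p,\ \Big\lfloor\frac{2h}{r}\Big\lfloor\frac{r^2}{4}\Big\rfloor\Big\rfloor\Big\}.$$

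The bound of [11, 3.1.3] has the form $2d+\varepsilon_p+n(G)$. There $d$ is estimated by a recursion that involves factorials, and $n(G)$ counts the dilatations needed to make $G$ smooth.

The sharper results obtained since then concern special groups. For a non-ordinary $p$-divisible group of codimension $c$, Lau, Nicole and Vasiu [7] proved $n_D\le\lfloor2\nu(c)\rfloor$. They showed that this is optimal when $\nu$ is a straight line, and they expected it to be optimal for every $\nu$. Part (c) proves this. For isoclinic $F$-crystals and $G=\mathbf{GL}_M$, Xiao [14] gave a bound which is optimal in some cases and which (b) refines. Groups of units of algebras are treated in [12], and Dieudonné modules with a smooth group in [3].

**1.4. On the proof of Main Theorem A.** A compactness argument shows that forgetting the group is finite-to-one on isomorphism classes (see 3.1). On the other hand, the classes cut out closed subsets of the affine space $K_m/K_{m+1}$ (see 2.5.1). An irreducible variety has no non-trivial finite partition into closed subsets, and this gives (a). Part (b) then reduces to an estimate for $\mathbf{GL}_M$, which we prove in 2.2 and 2.3.

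The use of unipotent group actions and of dimensions of truncated automorphism groups follows [3]. Precedents of the finiteness step are [11, 3.2.6] and the theorems that central leaves are open and closed in the loci where the underlying $p$-divisible group is constant ([9, 3.3], [4]).

**1.5. Examples and applications.** In §4 we give three examples. The first proves 1.2 (c). The second shows that $\varepsilon_p$ cannot be omitted. The third proves 1.6 (c) below. In §5 we apply 1.2 to $p$-divisible groups and to families of lattices.

In §6 we compute $n_G$ itself. Let $\ell_G$ be the level torsion of $\operatorname{Lie}(G_B)\cap\operatorname{End}(M)$. This invariant was introduced in [12] and is recalled in 2.2.

**1.6. Main Theorem B.** *Let $(M,\varphi,G)$ be a latticed $F$-isocrystal with a group.*

**(a)** *Let $n\ge t\ge\varepsilon_p$. Then $g\varphi$ is conjugate to $\varphi$ under $K_t$ for all $g\in K_n$ if and only if $n\ge t+\ell_G$. In particular $n_G\le\ell_G+\varepsilon_p$.*

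**(b)** *If $p>2r$, or if $\operatorname{Lie}(G_B)$ is a unital subalgebra of $\operatorname{End}(V)$, then $\max\{1,n_G\}=\max\{1,\ell_G\}$.*

**(c)** *For every $p$ and every $a\ge1$, there exist triples with $G$ smooth and $\ell_G=a$ for which $n_G>a$, and others for which $n_G\le1$.*

For subalgebras, the inequality "$\le$" in (b) is due to Vasiu [12]. For $\mathbf{GL}_M$, the equality was proved in [7] for Dieudonné modules, by Xiao [15] for $F$-crystals, and by Nie [8] in equal characteristic. We do not claim that $2r$ is the least possible threshold in (b).

## §2 Preliminaries

Subsections 2.2 and 2.3 contain the semilinear algebra. Subsections 2.4 and 2.5 relate it to the groups $K_m$.

**2.1. Notations.** Let $E:=\operatorname{End}(M)$, $\mathfrak g:=\operatorname{Lie}(G_B)\cap E$, and $\bar{\mathfrak g}:=\mathfrak g/p\mathfrak g$. For $x\in\operatorname{End}(V)$ let $\phi(x):=\varphi x\varphi^{-1}$. We have $\phi(G(B))=G(B)$, cf. [11, 2.1]. We fix an integer $h\ge e_r-e_1$, so that $\phi(E)\subseteq p^{-h}E$.

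For $u\in K$ and $g\in G(B)$ let $u*g:=ug\phi(u)^{-1}$. Then $u(g\varphi)u^{-1}=(u*g)\varphi$. Elements of one $K$-orbit are called *equivalent*. For $m\ge1$ let
$$A_m:=\{x\in E\mid\phi(x)-x\in p^mE\},\qquad Z_m:=K\cap A_m,\qquad\mathfrak z_m:=\mathfrak g\cap A_m.$$
Then $Z_m$ is a subgroup of $K$. If $g,g'\in K_m$ and $g'=u*g$, then $\phi(u)=g'^{-1}ug$, and so $u\in Z_m$.

Let $V=\bigoplus_\lambda V_\lambda$ be the slope decomposition, with projectors $\pi_\lambda$.

**2.2. Tidy lattices.** Let $s\ge1$ and $W':=W[\varpi]$, where $\varpi^s=p$ and $\sigma(\varpi)=\varpi$. We write $p^{1/s}$ for $\varpi$, and we normalize lengths so that $W'/pW'$ has length $1$.

Let $(U,\psi)$ be obtained from an $F$-isocrystal by extending scalars to $W'[1/p]$ and multiplying the Frobenius by a power of $\varpi$. Write $U=U_+\oplus U_0\oplus U_-$ according to the signs of the Newton slopes, and correspondingly $x=x_++x_0+x_-$. For a lattice $L$ in $U$ put $L_*:=L\cap U_*$.

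Borrowing a word from Willis [13], we call $L$ *tidy* if
$$L=L_+\oplus L_0\oplus L_-,\qquad\psi(L_+)\subseteq L_+,\qquad\psi(L_0)=L_0,\qquad\psi^{-1}(L_-)\subseteq L_-.$$
Tidy lattices exist by the Dieudonné–Manin classification. The largest tidy lattice contained in $L$ is
$$O(L):=\{x\in U\mid\psi^q(x_+),\ \psi^{\pm q}(x_0),\ \psi^{-q}(x_-)\in L\text{ for all }q\ge0\}.\tag{1}$$
The *level torsion* $\ell(L)$ is the least $\ell\in\frac1s\mathbf Z_{\ge0}$ with $p^\ell L\subseteq O(L)$.

Taking $s=1$ and $\psi=\phi$, we put $\ell_G:=\ell(\mathfrak g)$ and $\ell_M:=\ell(E)$. This is the convention of [7]; in [12] the value $0$ is sometimes replaced by $1$.

Let $S(L)$ be the length of $(L+\psi L)/L$. It is minus the sum of the negative Hodge slopes of $(L,\psi)$. Let $S_0$ be minus the sum of the negative Newton slopes.

**2.2.1. Lemma.** *We have $\ell(L)\le S(L)-S_0$.*

*Proof:* The first step is a case of the Newton–Hodge decomposition [6, 1.6.1]. The other two are in the spirit of discrete convex analysis (cf. [5]).

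*Step 1: $S(L)\ge S_0$, with equality if and only if $L$ is tidy.* Let $\bar L$ be the image of $L$ in $U/U_-$. Then $S(L)$ is the sum of the lengths of
$$\big((L+\psi L)\cap U_-\big)/L_-\qquad\text{and}\qquad(\bar L+\psi\bar L)/\bar L.$$
The lattice $(L+\psi L)\cap U_-$ contains $\psi L_-$, whose length relative to $L_-$ is $S_0$. Thus $S(L)\ge S_0$. Equality clearly holds if $L$ is tidy.

Suppose that equality holds. Then $\psi\bar L\subseteq\bar L$ and $L_-\subseteq(L+\psi L)\cap U_-=\psi L_-$. Hence $\psi L\subseteq L+\psi L_-$, that is, $L\subseteq L_-+\psi^{-1}L$. By iteration, $L\subseteq L_-+\psi^{-q}L$ for all $q\ge1$.

We project to $U_-$ and let $q\to\infty$. This shows that the projection of $L$ is $L_-$. So $L$ is the direct sum of $L_-$ and of the $\psi$-stable lattice $L\cap(U_+\oplus U_0)$.

The Hodge and Newton slopes have the same sum, so $S(L)-S_0$ is unchanged when $\psi$ is replaced by $\psi^{-1}$. Therefore $L$ is also the direct sum of $L_+$ and of the $\psi^{-1}$-stable lattice $L\cap(U_0\oplus U_-)$. So $L$ is tidy.

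*Step 2: $S(L_1+L_2)+S(L_1\cap L_2)\le S(L_1)+S(L_2)$.* Let $\operatorname{vol}$ be the length relative to a fixed lattice, and put $\tilde L:=L+\psi L$. Then $S(L)=\operatorname{vol}\tilde L-\operatorname{vol}L$. We have
$$\widetilde{L_1+L_2}=\tilde L_1+\tilde L_2\qquad\text{and}\qquad\widetilde{L_1\cap L_2}\subseteq\tilde L_1\cap\tilde L_2.$$
The claim follows from $\operatorname{vol}(X+Y)+\operatorname{vol}(X\cap Y)=\operatorname{vol}X+\operatorname{vol}Y$.

*Step 3.* We use induction on $S(L)-S_0\in\frac1s\mathbf Z_{\ge0}$. We can assume that $L$ is not tidy. Let $O:=O(L)$.

The lattice $\varpi L\cap O$ is not tidy. Otherwise it would lie in $O(\varpi L)=\varpi O$, so $L/O$ would have no $\varpi$-torsion, and $L=O$.

Let $L':=\varpi L+O$. Steps 1 and 2 give
$$S(L')\le S(\varpi L)+S(O)-S(\varpi L\cap O)\le S(L)-\tfrac1s.$$
As $\varpi L\subseteq L'\subseteq L$, we have $\ell(L)\le\ell(L')+\frac1s$. The induction hypothesis for $L'$ ends the proof. $\square$

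The next lemma is close to results of [7, §8] and [15], and [8] proves it in equal characteristic. We give a short proof by averaging.

**2.2.2. Lemma.** *Let $s=1$ and $n\ge0$. Then $p^nL\subseteq(1-\psi)(L)$ if and only if $n\ge\ell(L)$.*

*Proof:* Let $O:=O(L)$. We have $O\subseteq(1-\psi)(O)$. On $O_+$ and $O_-$ this follows from the series $\sum_{q\ge0}\psi^q$ and $-\sum_{q\ge1}\psi^{-q}$. The module $O_0$ has a basis fixed by $\psi$, and $1-\sigma$ is surjective on $W$. This proves the "if" part.

For the converse, choose $j$ with the following two properties:

- $\psi^i(y_+)$ and $\psi^{-i}(y_-)$ lie in $O$ for all $y\in L$ and $i\ge j$;
- $\bigcap_{i=0}^j\psi^{-i}(L_0)=O_0$.

The second one holds for large $j$. Indeed, these intersections contain $O_0$, so they stabilize at a $\psi$-stable lattice of $U_0$, and $\psi$ maps such a lattice onto itself. Let $m:=3j$. We claim that
$$y,\psi(y),\dots,\psi^m(y)\in L\quad\Longrightarrow\quad y,\ \psi^m(y)\in O.\tag{2}$$
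We have $\psi^i(y_-)\in O$ for $0\le i\le2j$, and $\psi^i(y_+)\in O$ for $i\ge j$. So $\psi^i(y_0)\in L$ for $j\le i\le2j$, which gives $y_0\in O$. Then $\psi^i(y_+)\in L$ for all $i\ge0$, and so $y\in O$. The same argument for $\psi^{-1}$ gives $\psi^m(y)\in O$.

Now suppose $p^nL\subseteq(1-\psi)(L)$, and let $x\in p^nL$. Let $(a_l)$ and $(b_l)$ be $\mathbf Z_p$-bases of $W(\mathbf F_{p^m})$ that are dual for the trace. Then $\sum_l\sigma^i(b_l)a_l$ is $1$ if $m\mid i$, and is $0$ otherwise.

Choose $z_l\in L$ with $z_l-\psi(z_l)=a_lx$, and put $y^{(i)}:=\sum_l\sigma^i(b_l)z_l\in L$. Then
$$\psi(y^{(i-1)})=y^{(i)}\ \text{ for }0<i<m,\qquad\psi(y^{(m-1)})=y^{(0)}-x.$$
By (2), $x=y^{(0)}-\psi^m(y^{(0)})$ lies in $O$. $\square$

**2.3. Proposition.** *We have $\ell_M\le\lfloor2\delta\rfloor$.*

*Proof:* Let $s$ be a common denominator of the Newton slopes, and let $\lambda$ be one of them. We apply 2.2.1 to $L:=M\otimes_WW'$ and $\psi:=p^{-\lambda}\varphi$. Here
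$$S(L)-S_0=\max_i\,(i\lambda-\mu(i))-\max_i\,(i\lambda-\nu(i))\le\delta.$$
So (1) gives $\varphi^q\pi_\lambda(L)\subseteq p^{q\lambda-\delta}L$ for all $q\in\mathbf Z$.

Therefore, for $x\in E$, the endomorphism
$$\phi^q(\pi_\lambda x\pi_{\lambda'})=(\varphi^q\pi_\lambda)\,x\,(\varphi^{-q}\pi_{\lambda'})$$
maps $L$ into $p^{q(\lambda-\lambda')-2\delta}L$. It is defined over $B$, so it lies in $p^{-\lfloor2\delta\rfloor}E$ whenever $q(\lambda-\lambda')\ge0$. As $\operatorname{Hom}(V_{\lambda'},V_\lambda)$ has slope $\lambda-\lambda'$, (1) shows that $p^{\lfloor2\delta\rfloor}x\in O(E)$. $\square$

**2.4. Exponentials.** Let $\mathcal N$ be either $p^{\varepsilon_p}E$ or, only when $p>2r$, the set of elements of $E$ that are nilpotent mod $p$.

**2.4.1. Lemma.** **(a)** *The maps $\exp$ and $\log$ are inverse bijections between $\mathcal N$ and $1+\mathcal N$ that preserve congruences mod $p^m$. If $x,y\in p^{\varepsilon_p}E$ and $x\equiv y\bmod p^m$, then $\exp x-\exp y\equiv x-y\bmod p^{m+1}$.*

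**(b)** *Let $x\in\mathcal N$. Then $x\in\mathfrak g$ if and only if $\exp x\in K$. For $m\ge\varepsilon_p$, we have $x\in\mathfrak z_m$ if and only if $\exp x\in Z_m$.*

**(c)** *For $m\ge\varepsilon(G)$, the map $g\mapsto p^{-m}(g-1)$ identifies $K_m/K_{m+1}$ with $\bar{\mathfrak g}$.*

*Proof:* We use the relations
$$v(j)\le v(j!)\le\Big\lfloor\frac{j-1}{p-1}\Big\rfloor,\qquad x^j-y^j=\sum_{a+b=j-1}x^a(x-y)y^b.$$
Let $x\equiv y\bmod p^m$. If $x,y\in p^{\varepsilon_p}E$, the sum is divisible by $p^{m+\varepsilon_p(j-1)}$, and $\varepsilon_p(j-1)>v(j!)$ for $j\ge2$.

For the second choice of $\mathcal N$ we have $x^r,y^r\in pE$. So the sum is divisible by $p^{m+\lfloor(j-1)/2r\rfloor}$, and hence by $p^mj!$. Moreover $x^j/j!\in pE$ for $j\ge r$, so $\exp x-1$ and $\log(1+x)$ lie in $\mathcal N$.

In both cases the eigenvalues of $x$ have valuation greater than $1/(p-1)$. So the two series converge and are inverse to each other. This proves (a).

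Let $f$ be a polynomial function that vanishes on $G_B$. Then $f(\exp(tx))$ is a power series in $t$ whose coefficients tend to $0$. It is zero if $x\in\mathfrak g$, as $B$ has characteristic $0$. If $\exp x\in K$, it vanishes at all positive integers and so is zero; its linear term then shows that $x\in\mathfrak g$. The rest of (b) follows from (a), because $\phi$ is a continuous ring automorphism and $\mathcal N+p^mE=\mathcal N$.

Part (c) is the infinitesimal lifting property if $G$ is smooth. For $m\ge\varepsilon_p$ it follows from (a) and (b). $\square$

**2.5. Truncations.** We consider varieties over $k$ up to perfection, as in [10], and identify them with their sets of $k$-points. Witt coordinates make $E/p^NE$ an affine space. The ring operations, $\sigma$, and division by $p$ are then morphisms.

There is a smooth affine group scheme $G'\to G$ with $G'(W)=G(W)$, cf. [2, 7.1, Thm. 5] and [11, 2.7]. So $K/K_N$ is the image of the algebraic group $G'(W/p^NW)$ in $(E/p^NE)^\times$, and it is therefore closed.

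Let $m\ge1$ and $N>m+h$. Then $p^NE\subseteq A_{m+1}$, and $A_m/p^NE$ is closed in $E/p^NE$. Thus $Z_m/K_N$ and $\mathfrak z_m/p^N\mathfrak g$ are algebraic groups.

**2.5.1. Lemma.** **(a)** *The identity component of $Z_m/K_N$ consists of elements that are unipotent mod $p$. That of $\mathfrak z_m/p^N\mathfrak g$ consists of elements that are nilpotent mod $p$.*

**(b)** *For $m\ge\varepsilon(G)$, the operation $*$ induces an action of $Z_m/K_N$ on $K_m/K_{m+1}=\bar{\mathfrak g}$. All its orbits are closed, and the stabilizer of $0$ is $Z_{m+1}/K_N$.*

**(c)** *Let $n\ge\varepsilon(G)$. Then $n_G\le n$ if and only if this action is transitive for every $m\ge n$.*

*Proof:* The characteristic polynomial of $\phi(x)$ is obtained from that of $x$ by applying $\sigma$. So for $x\in A_m$ its reduction mod $p$ has coefficients in $\mathbf F_p$. This reduction is therefore constant on connected components, which proves (a).

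We have $u*g=(ugu^{-1})(u\phi(u)^{-1})$. So $u\in Z_m$ acts on $\bar{\mathfrak g}$ by the affine map
$$y\mapsto uyu^{-1}+p^{-m}(u\phi(u)^{-1}-1).\tag{3}$$
This action is algebraic and has the stated stabilizer. By (a), the identity component of $Z_m/K_N$ is unipotent. Orbits of unipotent groups on affine varieties are closed [1, 4.10]. So (b) holds.

If $n_G\le n\le m$, then $Z_m$ is transitive on $K_m$, cf. 2.1. Conversely, transitivity at level $m$ makes each element of $K_m$ equivalent to an element of $K_{m+1}$. We repeat this until the level reaches the finite number $n_G$. This proves (c). $\square$

## §3 Proof of Main Theorem A

We prove the finiteness property in 3.1 and deduce 1.2 (a) and (b) from it. Part (c) is proved in 4.1.

**3.1. Proposition.** *The elements $g\in K$ for which $(M,g\varphi)$ is isomorphic to $(M,\varphi)$ lie in finitely many equivalence classes.*

*Proof:* Let $\mathcal P$ be the space of polynomial functions of degree at most $d$ on $\operatorname{End}(V)$. Let $I\subseteq\mathcal P$ be the subspace of those that vanish on $G(B)$. We take $d$ so large that $G(B)$ is the zero set of $I$ in $\mathbf{GL}(V)$.

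Let $u\in\mathbf{GL}(V)$ and $\phi$ act on $\mathcal P$ by
$$(uf)(x):=f(u^{-1}x),\qquad(\phi f)(x):=\sigma\big(f(\phi^{-1}x)\big).$$
Then $\phi(uf)=\phi(u)\phi(f)$ and $\phi(I)=I$, and the stabilizer of $I$ is $G(B)$. So $\Lambda:=\bigwedge^{\dim I}I$ is a $\phi$-stable line, with stabilizer $G(B)$, in the $F$-isocrystal $\mathcal Q:=\bigwedge^{\dim I}\mathcal P$. A $\mathbf{GL}_M(W)$-stable lattice in $\mathcal Q$ defines a $\mathbf{GL}_M(W)$-invariant metric on the set of lines.

Each $\phi$-stable line is spanned by a vector $y$ with $\phi(y)=p^\lambda y$, where $\lambda$ is an integral slope of $\mathcal Q$. For each of these finitely many $\lambda$, such vectors form a finite dimensional $\mathbf Q_p$-vector space. Thus the set of $\phi$-stable lines is compact.

Suppose that there are infinitely many pairwise inequivalent elements $g_i=u_i^{-1}\phi(u_i)\in K$, with $u_i\in\mathbf{GL}_M(W)$. We have $\phi(u_i\Lambda)=u_ig_i\Lambda=u_i\Lambda$. So, after passing to a subsequence, the lines $u_i\Lambda$ converge. Then $u_i^{-1}u_{i+1}\Lambda$ converges to $\Lambda$.

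Let $N:=n_{\rm fam}+h+1$, which is finite by [11, Main Theorem A]. The morphism from $\mathbf{GL}_V$ onto the orbit of $\Lambda$ is smooth, as $B$ has characteristic $0$. By the implicit function theorem, $(1+p^NE)\Lambda$ is a neighborhood of $\Lambda$ among the $B$-points of this orbit. Hence, for large $i$, we can write
$$u_{i+1}=u_iw\gamma,\qquad w\in1+p^NE,\qquad\gamma\in G(B)\cap\mathbf{GL}_M(W)=K.$$

It follows that $\gamma*g_{i+1}=w^{-1}g_i\phi(w)$. This element lies in $G(B)$ and is congruent to $g_i$ mod $p^{N-h}$. So it lies in $K_{n_{\rm fam}}g_i$, and it is therefore equivalent to $g_i$. This is a contradiction. $\square$

**3.2. Proof of 1.2 (a).** We apply 3.1 to one triple $(M,g\varphi,G)$ for each of the finitely many isomorphism classes. We get that $K_n$ meets finitely many equivalence classes.

Let $m\ge n$. By 2.1, $Z_m$ has finitely many orbits on $K_m$, and so also on $\bar{\mathfrak g}$. These orbits are closed by 2.5.1 (b), and $\bar{\mathfrak g}$ is irreducible. So there is only one orbit. Thus $n_G\le n$ by 2.5.1 (c).

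If $G\subseteq H$ and $n\ge n_H$, then all pairs $(M,g\varphi)$ with $g\in K_n$ are isomorphic. This gives the last assertion. $\square$

**3.3. Proof of 1.2 (b).** We use the known equality
$$\max\{1,n_M\}=\max\{1,\ell_M\}.\tag{4}$$
It is also a case of 1.6 (b), whose proof in §6 depends only on §2. The bound for $n_G$ follows from 1.2 (a) with $H=\mathbf{GL}_M$, from (4), and from 2.3.

Each pair $(M,g\varphi)$ with $g\in K$ has Hodge polygon $\mu$, and its Newton polygon lies on or below the line $i\mapsto i\bar e$. So its invariant $\delta$ is at most
$$\max_i\,(i\bar e-\mu(i))=\tfrac12\sum_i|e_i-\bar e|.\tag{5}$$
This gives the bound for $n_{\rm fam}$. $\square$

## §4 Three examples

**4.1. Example 1: cyclic crystals.** In this Subsection we prove 1.2 (c). Cyclic modules are also the source of the isoclinic examples in [7].

Let $(\mu,\nu)$ be admissible. Let $P=\sum_{i=0}^r\alpha_iT^i\in\mathbf Q_p[T]$ have $\alpha_0=1$ and Newton polygon $\nu$. Put
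$$V:=B[T]/(P),\qquad\varphi:=T^{-1}\sigma,\qquad f_i:=p^{\mu(i)}T^i\quad(0\le i\le r),$$
where $\sigma$ fixes $T$. The relation $\sum_i\alpha_ip^{-\mu(i)}f_i=0$ has integral coefficients, and its first and last coefficients are units. So $(f_0,\dots,f_{r-1})$ and $(f_1,\dots,f_r)$ are bases of the same lattice $M$.

As $\varphi(f_i)=p^{e_i}f_{i-1}$, the Hodge polygon of $(M,\varphi)$ is $\mu$. Its Newton polygon is $\nu$. We will choose $P$ so that $\ell_M\ge\lfloor2\delta\rfloor$. We can assume that $\delta=\nu(c)-\mu(c)>0$, with $c$ an integer.

**4.1.1. Expansions of $1/P$.** For a Laurent series and $\rho\in\mathbf R$, let $v_\rho(\sum\gamma_iT^i):=\inf_i(v(\gamma_i)-i\rho)$. For a vertex $a$ of $\nu$, endpoints included, put
$$R_a:=\alpha_a^{-1}T^{-a}\sum_{l\ge0}\Big(1-\frac{P}{\alpha_aT^a}\Big)^l.$$
This series converges for $v_\rho$ whenever $\rho$ lies strictly between the slopes adjacent to $a$, and $PR_a=1$.

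Let $[a,b]$ be the segment of slope $\lambda$, and let $\nu_\lambda$ be the affine function that agrees with $\nu$ on it. We have $\nu_\lambda(i)=v_\lambda(P)+i\lambda$, and $\nu_\lambda<\nu$ outside $[a,b]$.

The terms of $1-P/\alpha_aT^a$ have $v_\lambda\ge0$, and those with $v_\lambda=0$ have positive exponents. For $b$ in place of $a$, they have negative exponents. Hence:

**(∗)** *All terms of $R_a$ and $R_b$ have $v_\lambda\ge-v_\lambda(P)$. Among the terms for which equality holds, the least exponent in $R_a$ is $-a$, and the greatest exponent in $R_b$ is $-b$.*

Let $\beta_i^\lambda$ be the coefficient of $T^{-i}$ in $R_a-R_b$. By (∗),
$$v(\beta_i^\lambda)\ge-\nu_\lambda(i)\ \text{ for all }i\in\mathbf Z,\quad\text{with equality for }i=a,b.\tag{6}$$

Write $P=P'P''$, where $P'$ is the factor of slope $\lambda$. Then $P'R_a=P'R_b$, since both are the expansion of $1/P''$ that converges for $\rho$ near $\lambda$. So the linear form $\xi_\lambda:T^i\mapsto\beta_i^\lambda$ on $B[T^{\pm1}]$ factors through $B[T]/(P')=V_\lambda$.

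Let $\xi:=\sum_\lambda\xi_\lambda$. Then $\xi\pi_\lambda=\xi_\lambda$. Moreover $\xi(T^i)$ is the coefficient of $T^{-i}$ in $R_0-R_r$, which is $1$ for $i=0$ and is $0$ for $0<i<r$. Thus $\xi(M)\subseteq W$.

Define $x\in E$ by $x(y):=\xi(y)f_c$. Then $\xi(x_+f_c)=p^{2\mu(c)}\Sigma_+$ and $\xi(\phi^q(x_0)f_c)=p^{2\mu(c)}\Sigma_q$ for $q\in\mathbf Z$, where
$$\Sigma_+:=\sum_{\lambda>\lambda'}\beta_c^\lambda\beta_c^{\lambda'},\qquad\Sigma_q:=\sum_\lambda\beta_{c-q}^\lambda\beta_{c+q}^\lambda.$$
By (1), these values of $\xi$ have valuation at least $-\ell_M$. So the inequality $\ell_M\ge\lfloor2\delta\rfloor$ follows from the next claim.

**4.1.2. Claim.** *For a suitable $P$, one of the sums $\Sigma_+,\Sigma_q$ has valuation at most $-\lfloor2\nu(c)\rfloor$.*

*Proof:* We consider three cases.

**Case 1.** Suppose $c$ is a vertex of $\nu$. By (6), the term of $\Sigma_+$ given by the two slopes adjacent to $c$ has valuation $-2\nu(c)$. All other terms have greater valuation. So any $P$ works.

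**Case 2.** Suppose $c$ is the midpoint of the segment $[a,b]$ of slope $\lambda$. Take $q:=b-c$. By (6), the term $\beta_a^\lambda\beta_b^\lambda$ of $\Sigma_q$ has valuation $-2\nu(c)$, and all other terms have greater valuation. Again any $P$ works.

**Case 3.** Suppose $c$ is another interior point of the segment $[a,b]$ of slope $\lambda$. Write $\{a,b\}=\{a',b'\}$, with $a'$ the endpoint nearer to $c$. Put
$$q:=b'-c,\qquad j:=2a'+b'-2c,\qquad\eta:=\lceil\nu(j)\rceil-\nu(j).$$
Then $a<j<b$. As $\nu(j)=2\nu(a')+\nu(b')-2\nu(c)$, we have $\eta=2\nu(c)-\lfloor2\nu(c)\rfloor$.

Let $P:=\sum p^{\nu(i)}T^i$, where $i$ runs through the vertices of $\nu$. Let $\Delta:=p^{\lceil\nu(j)\rceil}T^j$ and $\tilde P:=P+\Delta$. Both polynomials have Newton polygon $\nu$. We mark the objects attached to $\tilde P$ with a tilde. At every vertex $i$ we have
$$\tilde R_i-R_i=-\Delta R_i\tilde R_i.\tag{7}$$

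Let $\lambda'\ne\lambda$ be a slope. Then $v_{\lambda'}(\Delta)-v_{\lambda'}(P)=\eta+\nu(j)-\nu_{\lambda'}(j)>\eta$. So (7) gives $v(\tilde\beta_i^{\lambda'}-\beta_i^{\lambda'})>\eta-\nu_{\lambda'}(i)$ for all $i$. By (6), the contribution of $\lambda'$ to $\tilde\Sigma_q-\Sigma_q$ has valuation greater than $\eta-2\nu(c)$.

For the slope $\lambda$, (7) and (∗) give
$$v(\tilde\beta_i^\lambda-\beta_i^\lambda)\ge\eta-\nu_\lambda(i).$$
They also show that equality holds for $i=2a-j$ and $i=2b-j$, and that the inequality is strict between these two values. So equality holds for $i=c-q=2a'-j$, and the inequality is strict for $i=c+q=b'$. The contribution of $\lambda$ to $\tilde\Sigma_q-\Sigma_q$ is
$$(\tilde\beta_{c-q}^\lambda-\beta_{c-q}^\lambda)\,\tilde\beta_{b'}^\lambda+\beta_{c-q}^\lambda\,(\tilde\beta_{b'}^\lambda-\beta_{b'}^\lambda).$$
By (6), the first summand has valuation exactly $\eta-2\nu(c)$, and the second has greater valuation.

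Thus $v(\tilde\Sigma_q-\Sigma_q)=\eta-2\nu(c)=-\lfloor2\nu(c)\rfloor$. So one of $P$ and $\tilde P$ works. $\square$

**4.1.3. End of the proof of 1.2 (c).** By 4.1.2, 2.3, and (4), we get a pair $(M,\varphi)$ with $\max\{1,n_M\}=\max\{1,\lfloor2\delta\rfloor\}$.

By the theory of elementary divisors, every pair with Hodge polygon $\mu$ is isomorphic to $(M,g\varphi)$ for some $g\in\mathbf{GL}_M(W)$. Both $\mu$ and the straight line occur as Newton polygons of such pairs. As these two polygons differ, $n_M\ne0$. $\square$

**4.2. Example 2: a ramified torus.** Let $M:=W[\sqrt p]\oplus W^{r-2}$ and $\varphi:=\sigma$, where $\sigma$ fixes $\sqrt p$. All Hodge slopes are $0$. Let $G$ be the closure in $\mathbf{GL}_M$ of the norm one torus of $B(\sqrt p)/B$, acting on the first summand. Then
$$K=\{x+y\sqrt p\mid x,y\in W,\ x^2-py^2=1\}.$$

Suppose that $-1\in K$ is equivalent to $1$. Then some $x+y\sqrt p\in K$ has $\sigma(x)=-x$ and $\sigma(y)=-y$. For $p\ge3$ this contradicts $x\equiv\pm1\bmod p$.

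For $p=2$, the unit $\sqrt5\in W$ satisfies $\sigma(\sqrt5)=-\sqrt5$. So $x=\sqrt5x'$ and $y=\sqrt5y'$ with $x',y'\in\mathbf Z_2$, and $x'^2-2y'^2=1/5\equiv5\bmod8$. But a unit of this form is congruent to $\pm1$ mod $8$.

So $-1$ is not equivalent to $1$. If $p=2$, then $-1\in K_1$. Thus $n_G\ge\varepsilon_p$ for every $p$.

**4.2.1. Proof of 1.3.** For $0<i<r$, the number $i\bar e-\mu(i)$ is $i(r-i)/r$ times the difference between the mean of $e_{i+1},\dots,e_r$ and the mean of $e_1,\dots,e_i$. So (5) is at most $h\lfloor r^2/4\rfloor/r$, and 1.2 (b) gives the upper bound.

The value $\varepsilon_p$ is reached by Example 2. For $h\ge1$, the other value is reached by 1.2 (c): take $\nu$ to be a straight line, and take $\lfloor r/2\rfloor$ Hodge slopes equal to $0$ and the others equal to $h$. $\square$

**4.3. Example 3: Witt vectors.** In this Subsection we prove 1.6 (c). Let $G$ be the smooth additive group scheme over $W$ of Witt vectors of length $m$. The ghost components $w_0,\dots,w_{m-1}$ identify $G_B$ with $\mathbf G_a^m$. Dwork's description of the image of the ghost map gives
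$$K=\{w\in W^m\mid w_i\equiv\sigma(w_{i-1})\bmod p^i\text{ for }0<i<m\}.$$
The formula $w_i=\sum_{l\le i}p^lx_l^{p^{i-l}}$ shows that $\operatorname{Lie}(G)=\bigoplus_ip^iW$ and that $K_n=p^n\operatorname{Lie}(G)$ for $n\ge1$.

Every $\sigma$-linear automorphism $\phi$ of $B^m$ comes from a triple $(M,\varphi,G)$. To see this, let $V$ be the space of polynomials of degree at most $d$ in the $w_i$, and let $M:=V\cap\mathcal O(G)$. For large $d$, the lattice $M$ generates $\mathcal O(G)$, so the action by translations is a closed embedding $G\hookrightarrow\mathbf{GL}_M$. We take $\varphi(f):=\sigma\circ f\circ\phi^{-1}$. As $G$ is smooth, $\mathfrak g=\operatorname{Lie}(G)$.

**(i)** Let $m=2$ and $\phi(w_0,w_1):=(p^{-a-1}\sigma(w_1),\,p^{a+1}\sigma(w_0))$. Then $O(\mathfrak g)=\mathfrak g\cap\phi(\mathfrak g)=W\oplus p^{a+1}W$, so $\ell_G=a$.

Suppose that the element $(0,p^{a+1})\in K_a$ equals $w-\phi(w)$ with $w\in K$. Then $w_1=p^{a+1}(1+\sigma(w_0))$. The congruence that defines $K$ gives $w_0\in pW$. But also $w_0=p^{-a-1}\sigma(w_1)=1+\sigma^2(w_0)$, a contradiction. So $n_G>a$.

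**(ii)** Let $m=a+1$ and $\phi(w_0,\dots,w_a):=(\sigma(w_a),\sigma(w_0),\dots,\sigma(w_{a-1}))$. Then $O(\mathfrak g)=p^aW^m$, so $\ell_G=a$.

The lattice $W^m$ is tidy. So by 2.2.2, each $y\in\mathfrak g$ equals $w-\phi(w)$ for some $w\in W^m$. The conditions $y_i\in p^iW$ say precisely that $w\in K$. As $K_1\subseteq\mathfrak g$, we get $n_G\le1$. $\square$

## §5 Three direct applications

**5.1. Newton polygons of $p$-divisible groups.** Let $D$ have codimension $c>0$ and dimension $d>0$. Its isomorphism number $n_D$ is that of its Dieudonné module [11, 3.2.3], and for this module $\delta=\nu(c)$. So by 1.2, the maximum of $n_D$ over the isogeny class with Newton polygon $\nu$ is exactly $\max\{1,\lfloor2\nu(c)\rfloor\}$. This is the statement expected in [7, §1].

**5.2. Additional structures.** Let $\lambda_D$ be a principal quasi-polarization of $D$. The isomorphism number of $(D,\lambda_D)$ is $n_G$ for the symplectic group [11, 3.2.5]. By 1.2 (a), it is at most $n_D$ for every $p$, including $p=2$. More generally, every group $G$ on the Dieudonné module of $D$ satisfies $n_G\le\max\{\varepsilon(G),n_D\}$.

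**5.3. Families of lattices.** Let $(M,\varphi)=\bigoplus_i(M_i,\varphi)$, and suppose that $G$ preserves each $M_i$. This covers stabilizers of chains of lattices in one isocrystal. Taking $H=\prod_i\mathbf{GL}_{M_i}$ in 1.2 (a), we get $n_G\le\max\{\varepsilon(G),\max_in_{M_i}\}$. This bound does not grow with the number of lattices.

## §6 Proof of Main Theorem B

Part (c) was proved in 4.3. For (a) and (b) we use the following form of 2.2.2. For $n\ge t\ge0$,
$$n\ge t+\ell_G\iff p^m\mathfrak g\subseteq(1-\phi)(p^t\mathfrak g)+p^{m+1}\mathfrak g\ \text{ for all }m\ge n.\tag{8}$$
Indeed, the group $(1-\phi)(p^t\mathfrak g)$ contains $p^{t+\ell_G}\mathfrak g$. So the right side is equivalent to $p^{n-t}\mathfrak g\subseteq(1-\phi)(\mathfrak g)$.

**6.1. Proof of 1.6 (a).** Let $m\ge t\ge\varepsilon_p$. By 2.4.1, the elements of $K_t\cap Z_m$ are the $u=\exp x$ with $x\in p^t\mathfrak g\cap\mathfrak z_m$. For such an element,
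$$u\phi(u)^{-1}-1=(u-\phi(u))\,\phi(u)^{-1}\equiv x-\phi(x)\bmod p^{m+1}.$$
So by (3), $u$ acts on $\bar{\mathfrak g}$ as the translation by $p^{-m}(x-\phi(x))$.

If $K_n\subseteq K_t*1$, then $K_t\cap Z_m$ is transitive on $\bar{\mathfrak g}$ for all $m\ge n$. So $n\ge t+\ell_G$ by (8).

Conversely, let $m\ge n\ge t+\ell_G$. By 2.2.2, each element of $p^m\mathfrak g$ has the form $x-\phi(x)$ with $x\in p^{m-\ell_G}\mathfrak g$. So each element of $K_m$ is moved into $K_{m+1}$ by some $u_m\in K_{m-\ell_G}$. Starting from $g\in K_n$, we get a product $u=\cdots u_{n+1}u_n$ that converges in $K_t$ and satisfies $u*g=1$. $\square$

**6.2. Proof of 1.6 (b).** If $\mathfrak g$ is a unital subalgebra of $E$, then $G$ is its group scheme of units, which is smooth. So $\varepsilon(G)=1$ under either hypothesis. We first check that, for $m\ge1$ and $N>m+h$,
$$\dim(Z_m/K_N)=\dim(\mathfrak z_m/p^N\mathfrak g).\tag{9}$$

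If $\mathfrak g$ is a unital subalgebra, then $Z_m/K_N$ is a non-empty open subset of the algebraic group $\mathfrak z_m/p^N\mathfrak g$. So (9) holds.

If $p>2r$, let $\mathcal N$ be the set of elements of $E$ that are nilpotent mod $p$. By 2.4.1, the exponential induces a bijective morphism
$$(\mathfrak z_m\cap\mathcal N)/p^N\mathfrak g\longrightarrow\big(Z_m\cap(1+\mathcal N)\big)/K_N.$$
By 2.5.1 (a), these closed subsets contain the identity components of the two groups. So (9) holds again.

Now take $N>m+1+h$. By 2.5.1 (b), the group $Z_m$ is transitive on $\bar{\mathfrak g}$ if and only if
$$\dim(Z_m/K_N)-\dim(Z_{m+1}/K_N)=\dim\bar{\mathfrak g}.$$
The homomorphism $p^{-m}(1-\phi):\mathfrak z_m/p^N\mathfrak g\to\bar{\mathfrak g}$ has kernel $\mathfrak z_{m+1}/p^N\mathfrak g$. By (9), applied to $m$ and $m+1$, the displayed equality holds if and only if this homomorphism is surjective. This in turn means that $p^m\mathfrak g\subseteq(1-\phi)(\mathfrak g)+p^{m+1}\mathfrak g$.

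From 2.5.1 (c) and from (8) with $t=0$, we conclude that for every $n\ge1$ we have $n_G\le n$ if and only if $\ell_G\le n$. $\square$
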